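\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\begin{document}

\title{On the arrest of coarsening in a Cahn-Hilliard model with chemical reactions}
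\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether a reaction of small rate $k$ stops coarsening in the Cahn-Hilliard equation, as is predicted for chemically active emulsions. For nonlinear kinetics, where no Lyapunov functional is available, we prove that it does so for all solutions precisely when the reaction has no rest point outside the miscibility gap. No pure domain much larger than $k^{-1/2}$ can then persist, and the time-averaged energy density is at least of order $k^{2/5}$. For first order kinetics we prove that every stable pattern, of any geometry, has interface density at least of order $k^{1/3}$, and that a generic solution converges to such a pattern. The constants do not depend on the size of the system, and the three exponents are optimal.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35B36; 35B40; 35B35; 35K55; 35Q92; 82C26

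\section{Introduction}

A binary mixture undergoing phase separation normally coarsens: large domains absorb small ones until their size is comparable to that of the container. Chemical reactions converting one component into the other are expected to stop this process at a finite length. The effect was observed in simulations in the nineties \cite{GDM,CEF}. It is now a basic ingredient of the theory of {\sl active emulsions}, which is used to explain how living cells control the size of their liquid compartments \cite{ZHJ,WZJL}, and it underlies a model of growing and dividing protocells \cite{ZSWHJ}.

Our aim is to prove that this arrest takes place and to find the length at which it does. The model is
\begin{align}
 \label{CH1} & \fhi_t-\Delta\mu=kS(\fhi),\\
 \label{CH2} & \mu=-\Delta\fhi+\psi'(\fhi),\qquad \psi(r)=\frac14(r^2-1)^2,
\end{align}
on the torus $\Omega=(\RR/L\ZZ)^d$, $d\in\{2,3\}$. Here $\fhi$ is the order parameter, with pure phases $\pm1$, and $\mu$ is the chemical potential. The function $S$ describes the kinetics and $k>0$ is the reaction rate. The unit of length is the thickness of an interface, so that $k$ is small and $L$ is very large. Since a finite container always stops coarsening, only estimates that are {\sl independent of $L$} say anything about the question.

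Let us recall what is known. For $k=0$, Kohn and Otto \cite{KO} measured the size of the domains by the inverse of the energy density and proved that, on average in time, it grows at most like $t^{1/3}$. For first order kinetics, $S(r)=m-r$, the system is the Cahn-Hilliard-Oono equation, a gradient flow of the Ohta-Kawasaki functional \cite{OK}, and the predicted final length is $k^{-1/3}$ \cite{OB,CEF}. This law has been established for {\sl global minimizers}: see \cite{Mu} in one dimension, \cite{Ch} for the minimal energy, and \cite{ACO,Sp} for its uniform distribution in space. These results rest on comparison with competitors, whereas the flow may end in any of a large number of metastable states. Muratov \cite{Mur} argued, by asymptotic and scaling considerations, that the same length governs {\sl all stable}\/ patterns. The second variation has been studied rigorously in \cite{RW,CS,AFM}, with explicit stability thresholds for special shapes such as lamellae. We know of no proof of the bound $k^{-1/3}$ for stable patterns of arbitrary geometry.

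For the nonlinear kinetics of active emulsions the gradient structure is in general lost. Recent mathematical work on such models \cite{GLNS1,GLNS2} concerns existence of solutions, formal sharp interface limits, stability of special solutions and simulations. To our knowledge, arrest of coarsening has not been proved for them.

We obtain the following answers. Let $S$ be dissipative at infinity. If it has no zero outside $(-1,1)$, then every solution eventually has interfaces, or mixed regions, in {\sl every}\/ ball of radius $Ck^{-1/2}$ during {\sl every}\/ time interval of length $C/k$. The condition on $S$ is also necessary. In addition, the time-averaged energy density is at least of order $k^{2/5}$. Both exponents are attained by stationary solutions, so the law $k^{-1/3}$ is false as a statement on all solutions. For first order kinetics it becomes true once stability is required. We prove Muratov's upper bound on the domain size, measured as in \cite{KO} or by the interface density, for all stable patterns, and hence for the final state of a generic solution.

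The main obstacle in the nonlinear case is the work $k\int S(\fhi)\mu$ of the reaction, because the diffusive dissipation controls only $\nabla\mu$ and the Poincar\'e constant grows with $L$. We treat it by the idea that Miranville, Rocca and Schimperna \cite{MRS} used to find an absorbing set for a tumor growth model. One inserts \eqref{CH2} in the work term. The sign of the source then turns $S(\fhi)\psi'(\fhi)$ into a second dissipation, and the remaining gradient term is absorbed through an elliptic estimate for \eqref{CH2}. A related sign argument appears in \cite{GLS}. The last step of \cite{MRS} relies on $H^2(\Omega)\subset L^\infty(\Omega)$ and is not uniform in the volume. We replace it by a localization with weights whose width depends on the size of the solution, a device that Pennant and Zelik \cite{PZ} used for linear $S$ and fixed $k$. For stable patterns we test the second variation with incompressible shears. Modulating a translation mode is classical (it produces the zigzag instability of stripes). The point here is that incompressibility controls the nonlocal term with no information on the geometry of the interfaces.

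Section~\ref{sec:main} contains the hypotheses and the statements. Section~\ref{sec:proofs} contains the proofs, and ends with the lamellar solutions which show that the exponents are optimal.

\section{Main results}\label{sec:main}

Functions on $\Omega$ are identified with periodic functions on $\RR^d$. We write $\av{v}_D$ for the mean of $v$ over a set $D$, and we set $\av v:=\av v_\Omega$ and $\|v\|^2:=\av{|v|^2}$. Thus $\|\cdot\|$ is a norm {\sl per unit volume}. Let
\[
 V:=H^1(\Omega),\qquad V_m:=\{v\in V:\av v=m\}.
\]
We denote by $\calN$ the inverse of $-\Delta$ on functions of zero mean, and we endow $V_0'$ with the norm $\|v\|_*:=\|\nabla\calN v\|$. The energy density and its mean are
\[
 e(\fhi):=\frac12|\nabla\fhi|^2+\psi(\fhi),\qquad \calE(\fhi):=\av{e(\fhi)}.
\]
A {\sl cylinder of size $R$ starting at $t$} is a set $Q=(t,t+R/k)\times B$, where $B\subset\RR^d$ is a ball of radius $Rk^{-1/2}$.

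Unless stated otherwise, {\sl all constants depend only on $S$ and $d$}. We use $c$ for large and $\kappa$ for small positive constants, which may change from line to line. Throughout, $L>0$ is arbitrary and $0<k\le k_0$, where $k_0\in(0,1]$ is a sufficiently small constant.

\begin{assumption}\label{ass:gen}
$S\in C^1(\RR)$, $S'$ is bounded, and there are $s_0,s_1>0$ such that
\begin{equation}\label{hp:S}
 rS(r)\le -s_0r^2+s_1\qquad\text{for all } r\in\RR.
\end{equation}
\end{assumption}

\begin{remark}
No monotonicity is required. The assumption covers first order kinetics. It also covers any $C^1$ function that is affine and decreasing on each of two half-lines containing the pure phases, the type of kinetics used in \cite{ZSWHJ}.
\end{remark}

\begin{definition}
A {\sl solution}\/ with initial datum $\fhi_0\in V$ is a function
\[
 \fhi\in C^0([0,T];V)\cap L^2(0,T;H^2(\Omega))\cap H^1(\tau,T;L^2(\Omega))\cap L^2(\tau,T;H^4(\Omega))
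\]
for all $0<\tau<T$, which satisfies \eqref{CH1}-\eqref{CH2} almost everywhere and $\fhi(0)=\fhi_0$.
\end{definition}

Every $\fhi_0\in V$ generates exactly one solution. This follows from the usual Galerkin argument for the cubic Cahn-Hilliard equation \cite[Ch.~III]{Te}, in which a globally Lipschitz source is a lower order term (see also \cite{MRS,GLNS1}). Our first result is a dissipative estimate that is local in space and uniform in $k$ and $L$.

\begin{theorem}\label{teo:diss}
Under Assumption~\ref{ass:gen} there is a constant $C_0$ with the following property. For every solution there is a time $T_0$ such that
\begin{equation}\label{diss}
 \av{e(\fhi(t))}_B+\av{\mu^2+k^{-1}|\nabla\mu|^2}_Q\le C_0
\end{equation}
for every cylinder $Q=(t,t+1/k)\times B$ of size $1$ with $t\ge T_0$. The number $kT_0$ depends only on $S$, $d$ and the supremum of $\av{e(\fhi_0)}_B$ over the balls of radius $k^{-1/2}$.
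\end{theorem}

If $S(r_0)=0$ and $|r_0|\ge1$, then $\fhi\equiv r_0$ is a solution made of a single pure domain, however large $L$ is. The following condition is therefore necessary for arrest.

\begin{assumption}\label{ass:arr}
$S(r)\neq0$ whenever $|r|\ge1$.
\end{assumption}

By \eqref{hp:S} and continuity, we can then fix $a\in(3/4,1)$ and $s_*>0$ such that
\begin{equation}\label{sign}
 S(r)\sign r\le-s_*\qquad\text{for } |r|\ge a.
\end{equation}
We define the {\sl interface density}\/ and its mean by
\[
 j(\fhi):=(1+|\nabla\fhi|^2)\one_{\{|\fhi|<a\}},\qquad \calJ(\fhi):=\av{j(\fhi)}.
\]
Note that $j\le c\,e$ and that $j$ vanishes inside the pure domains. For a phase separated pattern with domains of size $\ell$, the quantity $\calJ$ is of order $1/\ell$.

\begin{theorem}\label{teo:arr}
Under Assumptions~\ref{ass:gen} and~\ref{ass:arr} there are constants $R_0,\kappa_0>0$ such that every solution has the following properties.

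{\rm(a)} For every cylinder $Q$ of size $R_0$ starting at a time $t\ge T_0$,
\[
 \av{j(\fhi)}_Q\ge\kappa_0k^{1/2}.
\]

{\rm(b)} For every $t\ge0$ and every $T\ge R_0/k$,
\[
 \frac1T\int_t^{t+T}\calE(\fhi(s))\,\mathrm ds\ge\kappa_0k^{2/5}.
\]
\end{theorem}

We next consider first order kinetics,
\begin{equation}\label{affine}
 S(r)=m-r,\qquad |m|<1,
\end{equation}
for which both assumptions hold and \eqref{sign} gives $a>|m|$. The set $V_m$ is invariant and contains all stationary solutions. On it, the system is the gradient flow, for the metric $\|\cdot\|_*$, of
\[
 \calF(\fhi):=\calE(\fhi)+\frac k2\|\fhi-m\|_*^2 .
\]

\begin{definition}
Let \eqref{affine} hold. A stationary solution $\fhi$ is {\sl stable}\/ if
\[
 \calQ(w):=\|\nabla w\|^2+\av{\psi''(\fhi)|w|^2}+k\|w\|_*^2\ge0\qquad\text{for all } w\in V_0 .
\]
\end{definition}

This says that the linearized equation has no exponentially growing mode. Every local minimizer of $\calF$ is stable.

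\begin{theorem}\label{teo:stab}
Let \eqref{affine} hold. There is a constant $\kappa_0>0$ for which the following is true.

{\rm(a)} Every stable stationary solution satisfies
\begin{equation}\label{third}
 \calJ(\fhi)\ge\kappa_0k^{1/3}\qquad\text{and}\qquad\calE(\fhi)\ge\kappa_0k^{1/3}.
\end{equation}
If $|m|<1/\sqrt3$ and $L\ge k^{-1/3}$, it also satisfies $\|\nabla\fhi\|^2\ge\kappa_0k^{1/3}$.

{\rm(b)} For all $\fhi_0\in V_m$ outside a meager subset of $V_m$, the solution converges in $V\cap C^0(\Omega)$ to a stable stationary solution.
\end{theorem}

\begin{remark}
For $|m|\ge1/\sqrt3$ the constant $m$ is stable, so the restriction on $m$ in the gradient bound cannot be dropped. No converse of \eqref{third} should be expected, since arbitrarily fine lamellae are local minimizers of the sharp interface functional \cite{AFM}. Unlike Theorem~\ref{teo:arr}(a), estimate \eqref{third} concerns means over $\Omega$. We do not prove a version of it in individual balls of radius $Ck^{-1/3}$, nor one for stable states of nonlinear kinetics.
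\end{remark}

Our last statement shows that none of the exponents can be improved.

\begin{proposition}\label{prop:opt}
{\rm(a)} Let Assumptions~\ref{ass:gen} and~\ref{ass:arr} hold, and let $S$ be odd. There are constants $\ell_0,\theta_0>0$ such that, if $\ell_0\le\ell\le\theta_0k^{-1/2}$ and $L$ is a multiple of $4\ell$, there is a stationary solution $\fhi=\fhi(x_1)$ with
\[
 \calJ(\fhi)\le c\ell^{-1},\qquad \calE(\fhi)\le c(\ell^{-1}+k^2\ell^4).
\]
Moreover, $j(\fhi)=0$ wherever the distance of $x_1$ from $2\ell\ZZ$ exceeds $c$.

{\rm(b)} Let \eqref{affine} hold and $L\ge k^{-1/3}$. Then $\calE\le ck^{1/3}$ for some stable stationary solution. The same bound holds at all times for the solutions starting in a nonempty open subset of $V_m$.
\end{proposition}

The choices $\ell=\theta_0k^{-1/2}$ and $\ell=k^{-2/5}$ give the optimality of parts (a) and (b) of Theorem~\ref{teo:arr}, including that of the radius $k^{-1/2}$.

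\section{Proofs}\label{sec:proofs}

We fix an even function $\omega\in C_c^\infty(B_1(0))$ with $\omega\ge0$ and $\int\omega=1$, and we set $\omega_R:=R^{-d}\omega(\cdot/R)$. Integrals with no indicated domain are taken over $\RR^d$.

\subsection{Proof of Theorem~\ref{teo:diss}: Local dissipativity}\label{sub:diss}

Let $\eps:=k^{1/2}$. In the variables $\eps x$ and $kt$, still called $x$ and $t$, the system reads
\begin{equation}\label{resc}
 \fhi_t=\Delta\mu+S(\fhi),\qquad \mu=-\eps^2\Delta\fhi+\psi'(\fhi).
\end{equation}
Now $e=\frac12\eps^2|\nabla\fhi|^2+\psi(\fhi)$, and a cylinder of size $R$ has radius $R$ and duration $R$. For $x_0\in\RR^d$ and $\delta\in(0,1]$ let
\[
 \rho(x):=\exp\big(-\sqrt{1+\delta^2|x-x_0|^2}\big).
\]
This weight decreases as $\delta$ increases, and it satisfies
\[
 |\nabla\rho|\le\delta\rho,\qquad |D^2\rho|\le c\delta^2\rho,\qquad \int\rho\le c\delta^{-d},\qquad \rho\ge\frac15\ \text{ on } B_1(x_0).
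\]
We write $\|v\|_\rho^2:=\int\rho|v|^2$ and
\[
 Y(t):=\int\rho\,e,\qquad Y_\delta(t):=\sup_{x_0}Y(t),\qquad M(t):=\sup_{x}\int_{B_1(x)}e .
\]
By periodicity, $Y_\delta$ is finite and continuous in time. Moreover,
\begin{equation}\label{MY}
 M\le5Y_\delta,\qquad Y_\delta\le cM\delta^{-d}.
\end{equation}

\noindent{\bf Weighted energy estimate.}~~
Differentiating $Y$ and using the first equation in \eqref{resc}, we find
\begin{align*}
 Y'&=\int\rho\mu\fhi_t-\eps^2\int\fhi_t\nabla\rho\cdot\nabla\fhi\\
 &=-\|\nabla\mu\|_\rho^2+\frac12\int\mu^2\Delta\rho+\int\rho S(\fhi)\mu\\
 &\qquad+\eps^2\int\nabla\mu\cdot\nabla(\nabla\rho\cdot\nabla\fhi)-\eps^2\int S(\fhi)\nabla\rho\cdot\nabla\fhi .
\end{align*}
Following \cite{MRS}, we insert the expression of $\mu$ in $\int\rho S(\fhi)\mu$ and integrate by parts. The last term cancels, and we obtain
\begin{align}\nonumber
 &Y'+\|\nabla\mu\|_\rho^2-\int\rho S(\fhi)\psi'(\fhi)\\
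 \label{en:1}
 &\qquad=\frac12\int\mu^2\Delta\rho+\eps^2\int\rho S'(\fhi)|\nabla\fhi|^2
 +\eps^2\int\nabla\mu\cdot\nabla(\nabla\rho\cdot\nabla\fhi).
\end{align}
By \eqref{hp:S} we have $-S(r)\psi'(r)\ge\kappa r^4-c$. Setting
\[
 G:=\eps^4\|D^2\fhi\|_\rho^2+\eps^2\|\nabla\fhi\|_\rho^2,
\]
we deduce from Young's inequality that
\begin{equation}\label{en:2}
 Y'+\frac34\|\nabla\mu\|_\rho^2+\kappa\int\rho\fhi^4\le c\delta^{-d}+cG+c\delta^2\|\mu\|_\rho^2 .
\end{equation}

To estimate $G$, we take the gradient of the second equation in \eqref{resc} and multiply it by $\eps^2\rho\nabla\fhi$. This gives
\[
 \eps^4\|D^2\fhi\|_\rho^2+\eps^2\int\rho\psi''(\fhi)|\nabla\fhi|^2
 =\eps^2\int\rho\nabla\mu\cdot\nabla\fhi+\frac{\eps^4}2\int|\nabla\fhi|^2\Delta\rho .
\]
Since $\psi''\ge-1$, it follows that $G\le\eps^2\|\nabla\mu\|_\rho^2+c\eps^2\|\nabla\fhi\|_\rho^2$. In addition,
\[
 \eps^2\|\nabla\fhi\|_\rho^2=-\eps^2\int\rho\fhi\Delta\fhi+\frac{\eps^2}2\int\fhi^2\Delta\rho
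 \le cG^{1/2}\|\fhi\|_\rho+c\|\fhi\|_\rho^2 .
\]
Hence
\begin{equation}\label{en:3}
 G\le c\eps^2\|\nabla\mu\|_\rho^2+c\|\fhi\|_\rho^2 .
\end{equation}
We add $G$ to both sides of \eqref{en:2} and use \eqref{en:3} on the right. The first term of \eqref{en:3} is absorbed because $k_0$ is small. The second is absorbed by the quartic term, at the price of $c\delta^{-d}$. As $Y\le G+\int\rho(1+\fhi^4)$, we arrive at
\begin{equation}\label{en:4}
 Y'+\frac12\|\nabla\mu\|_\rho^2+\kappa Y\le c\delta^{-d}+c\delta^2\|\mu\|_\rho^2 .
\end{equation}

\noindent{\bf Control of the chemical potential.}~~
Since $\rho(x+y)\le3\rho(x)$ for $|y|\le1$, we have $\|\mu-\omega*\mu\|_\rho\le c\|\nabla\mu\|_\rho$. Moving the Laplacian onto $\omega$, we also get
\[
 |\omega*\mu(x)|^2\le c\Big(\int_{B_1(x)}(1+|\fhi|^3)\Big)^2
 \le c(1+M)^{1/2}\int_{B_1(x)}(1+\fhi^4).
\]
Consequently,
\begin{equation}\label{en:5}
 \|\mu\|_\rho^2\le c\|\nabla\mu\|_\rho^2+c(1+M)^{1/2}(Y+\delta^{-d}).
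\end{equation}
By \eqref{en:4} and \eqref{en:5}, there are constants $\theta,\kappa_1\in(0,1)$ and $c_1\ge1$ such that
\begin{equation}\label{en:6}
 Y'+\frac14\|\nabla\mu\|_\rho^2+\kappa_1Y\le\kappa_1c_1\delta^{-d}
 \qquad\text{whenever }\ \delta^4(1+M)\le\theta .
\end{equation}

\noindent{\bf Choice of the weight.}~~
Suppose that
\begin{equation}\label{start}
 K\ge2c_1,\qquad 11K\delta\le\theta,\qquad Y_\delta(t_0)\le K\delta^{-d}.
\end{equation}
As long as $Y_\delta\le2K\delta^{-d}$, relation \eqref{MY} and $d\le3$ give $\delta^4(1+M)\le11K\delta\le\theta$. Then \eqref{en:6} applies for every $x_0$ and yields
\begin{equation}\label{decay}
 Y_\delta(t)\le\big(c_1+K\exp(-\kappa_1(t-t_0))\big)\delta^{-d}\le\frac32K\delta^{-d}.
\end{equation}
By continuity, \eqref{decay} holds for all $t\ge t_0$. In particular, $Y_\delta(t)\le2c_1\delta^{-d}$ for $t\ge t_0+\kappa_1^{-1}\log K$.

Set $K_*:=2^{d+1}c_1$ and $\delta_*:=\theta/(11K_*)$. By \eqref{MY}, condition \eqref{start} holds at $t_0=0$ with some $K$ and with $\delta=2^{-n}\delta_*$, where $K$ and $n$ depend only on $M(0)$. If $n\ge1$, then once $Y_\delta\le2c_1\delta^{-d}$ we have
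\[
 Y_{2\delta}\le Y_\delta\le K_*(2\delta)^{-d},
\]
which is \eqref{start} for the pair $(K_*,2\delta)$. After $n$ doublings we find a time, depending only on $M(0)$, after which $Y_{\delta_*}\le2c_1\delta_*^{-d}$.

From then on $M\le c$. Integrating \eqref{en:6} and \eqref{en:5} over a unit time interval, with $\delta=\delta_*$, bounds $\nabla\mu$ and $\mu$ in $L^2$ on every unit cylinder. In the original variables this is \eqref{diss}. \qed

\subsection{Proof of Theorem~\ref{teo:arr}: Arrest of coarsening}

For $b>0$ let $h_b(r):=\max\{-1,\min\{1,r/b\}\}$, and let $h:=h_a$.

\smallskip
\noindent{\bf Interfaces in every cylinder.}~~
We keep the variables of \eqref{resc}, in which
\[
 j=(1+\eps^2|\nabla\fhi|^2)\one_{\{|\fhi|<a\}},\qquad |\nabla h(\fhi)|\le j/\eps .
\]
Let $R\ge1$. By translation, we may take a cylinder $(t_0,t_0+R)\times B_R$ centered at $x=0$, where $t_0\ge kT_0$. Define
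\[
 p(t):=\int\omega_R\,\fhi,\qquad s(t):=\int\omega_R\,S(\fhi),\qquad \beta(t):=\frac1\eps\int_{B_R}j .
\]
We cover $B_R$ by $cR^d$ unit balls and use Theorem~\ref{teo:diss}. Since $p'=s+\int\mu\Delta\omega_R$, we obtain
\begin{equation}\label{ar:1}
 |p|+|s|\le c,\qquad \int_{t_0}^{t_0+R}|p'-s|\,\mathrm dt\le\frac cR,
\end{equation}
with $c$ independent of $R$.

Fix $t$, and choose $\sigma\in\{-1,1\}$ so that $\sigma\av{h(\fhi)}_{B_R}\ge0$. Where $\sigma\fhi\le-a$, the function $h(\fhi)$ differs from its mean by at least $1$. By the Poincar\'e inequality in $L^1(B_R)$, this part of $B_R$ has measure at most $c_R\beta$. The part where $|\fhi|<a$ has measure at most $\eps\beta$. Therefore
\[
 |\{x\in B_R:\sigma\fhi<a\}|\le c_R\beta .
\]
On the rest of $B_R$ we have $\sigma\fhi\ge a$ and, by \eqref{sign}, $\sigma S(\fhi)\le-s_*$. Since $\fhi(t)$ is bounded in $L^2(B_R)$, the Cauchy-Schwarz inequality gives
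\[
 \sigma p\ge a-c_R\beta^{1/2},\qquad \sigma s\le-s_*+c_R\beta^{1/2}.
\]
Thus $ps\le-as_*/4$ if $\beta$ is below a threshold depending on $R$. Above that threshold we use $ps\le c$. In both cases,
\[
 ps\le-\frac{as_*}4+c_R\beta .
\]
We now integrate $\frac12(p^2)'=ps+p(p'-s)$ and use \eqref{ar:1} to get
\[
 \frac{as_*}4R\le c+c_R\int_{t_0}^{t_0+R}\beta\,\mathrm dt .
\]
For any sufficiently large constant $R=R_0$, the last integral is therefore at least $\kappa$. As $\eps=k^{1/2}$, this proves (a).

\begin{remark}
Suppose that $|S(r)+\alpha r|\le\alpha b$ for all $r$, with $\alpha>0$ and $b<1$, as happens for \eqref{affine}. Then $|p'+\alpha p|\le\alpha b+|\int\mu\Delta\omega_R|$. Theorem~\ref{teo:diss} gives, in the variables of \eqref{resc},
\[
 \limsup_{t\to\infty}\ \sup_x|\omega_R*\fhi(t,x)|\le b+cR^{-2}.
\]
So for these kinetics large pure domains are excluded at each late time, with no averaging.
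\end{remark}

\noindent{\bf Lower bound for the energy.}~~
We return to the original variables and shift time so that the interval is $(0,T)$, with $kT\ge R_0\ge1$. Let $\theta\in(0,1)$ be a small constant, to be chosen below. There is nothing to prove if the average of $\calE$ is at least $\theta$. Otherwise, let $\Lambda\in(0,\theta]$ be any upper bound for this average. It suffices to show that $\Lambda\ge\kappa k^{2/5}$.

Choose $t_1\in(0,T/3)$ and $t_2\in(2T/3,T)$ at which $\calE\le3\Lambda$. The substitution used in \eqref{en:1}, now with no weight, gives
\[
 \ddt\calE+\|\nabla\mu\|^2=k\av{S'(\fhi)|\nabla\fhi|^2+S(\fhi)\psi'(\fhi)}.
\]
By \eqref{sign}, $S\psi'\le0$ outside $[-1,1]$, while $S\psi'\le c\psi^{1/2}$ inside. The right-hand side is thus at most $ck(\calE+\calE^{1/2})$, whence
\begin{equation}\label{ar:2}
 \int_{t_1}^{t_2}\|\nabla\mu\|^2\,\mathrm dt\le3\Lambda+ckT\Lambda^{1/2}\le ckT\Lambda^{1/2}.
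\end{equation}

We need an interpolation estimate of the kind used in \cite{KO}. For $b>0$ and $y\in\RR^d$,
\begin{equation}\label{transl}
 \|h_b(\fhi)(\cdot+y)-h_b(\fhi)\|^2\le2|y|\,\av{|\nabla h_b(\fhi)|}.
\end{equation}
Since $|\nabla h(\fhi)|\le c\,e(\fhi)$ and $|r-h(r)|^2\le c\psi(r)$, it follows that
\[
 \|\fhi(\cdot+y)-\fhi\|^2\le c(1+|y|)\calE .
\]
For $\fhi_R:=\omega_R*\fhi$ and $R\ge1$, this implies
\begin{equation}\label{ar:3}
 \|\fhi_R-\fhi\|^2\le cR\,\calE,\qquad \|\nabla\fhi_R\|^2\le cR^{-1}\calE .
\end{equation}

As $\omega$ is even, testing \eqref{CH1} by $\fhi_R$ yields
\[
 \frac12\ddt\av{\fhi\fhi_R}=-\av{\nabla\mu\cdot\nabla\fhi_R}+k\av{S(\fhi)\fhi}+k\av{S(\fhi)(\fhi_R-\fhi)}.
\]
By \eqref{sign}, $rS(r)\le-as_*+c\psi(r)$. Moreover, $\|S(\fhi)\|^2+|\av{\fhi\fhi_R}|\le c(1+\calE)$. We integrate over $(t_1,t_2)$, divide by $kT$, and use \eqref{ar:2}, \eqref{ar:3} and the Cauchy-Schwarz inequality. The result is
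\[
 \frac{as_*}3\le\frac c{kT}+c\Lambda+c(R\Lambda)^{1/2}+c\,\frac{\Lambda^{3/4}}{(kR)^{1/2}} .
\]
Take $R:=\theta/\Lambda\ge1$. If $\theta$ is small and $R_0$ is large, the first three terms on the right add up to at most $as_*/6$. Hence $\Lambda^{5/4}\ge\kappa k^{1/2}$, which is (b). \qed

\subsection{Proof of Theorem~\ref{teo:stab}: Stable patterns}

Let $\fhi$ be a stationary solution. It is smooth, it has mean $m$, and
\begin{equation}\label{stat}
 -\Delta\fhi+\psi'(\fhi)+k\calN(\fhi-m)=\text{constant}.
\end{equation}
Theorem~\ref{teo:diss} applies to it. In the variables of \eqref{resc}, both $\mu$ and $\Delta\mu=\fhi-m$ are bounded in $L^2$ on unit balls. Interior elliptic regularity and $d\le3$ give $|\mu|\le c$. Evaluating \eqref{CH2} at the extrema of $\fhi$, and averaging \eqref{diss} over the centers of the balls, we conclude that
\begin{equation}\label{stat:b}
 \|\fhi\|_{L^\infty(\Omega)}\le c,\qquad \|\nabla\mu\|^2\le ck
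\end{equation}
in the original variables.

We write
\[
 \fhi-m=\sum_{\eta}\widehat\fhi_\eta\exp(\mathrm i\eta\cdot x),
\]
where, here and below, $\eta$ runs over $(2\pi/L)\ZZ^d\setminus\{0\}$. If $\fhi$ is stable, then $\calQ(w)\ge0$ also for complex $w$ of zero mean, as is seen by separating real and imaginary parts. The next lemma limits the long waves in a stable pattern.

\begin{lemma}\label{lem:shear}
Let $\fhi$ be stable, let $q_0$ be a positive integer multiple of $2\pi/L$, and let $n\ge1$ be an integer. Then
\begin{equation}\label{shear}
 \sum_{|\eta|\le q_0}|\widehat\fhi_\eta|^2\le\frac{4^nq_0^2}k\|\nabla\fhi\|^2+\frac cn .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf e_1,\dots,\mathbf e_d$ be the canonical basis, and set $\mathbf e_{d+1}:=\mathbf e_1$. For a positive integer multiple $q$ of $2\pi/L$, define
\[
 w_l:=\exp(\mathrm iq\,\mathbf e_{l+1}\cdot x)\,\partial_l\fhi,\qquad l=1,\dots,d .
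\]
Since $d\ge2$, the exponential does not depend on $x_l$. Thus $w_l$ is the variation of $\fhi$ under an incompressible shear, and it has zero mean. As $\fhi$ is real,
\[
 |w_l|=|\partial_l\fhi|,\qquad |\nabla w_l|^2=|\nabla\partial_l\fhi|^2+q^2|\partial_l\fhi|^2 .
\]
Differentiating \eqref{stat} shows that $\calQ(\partial_l\fhi)=0$. Therefore
\[
 0\le\calQ(w_l)=q^2\|\partial_l\fhi\|^2
 +k\sum_\eta\Big(\frac{\eta_l^2}{|\eta+q\mathbf e_{l+1}|^2}-\frac{\eta_l^2}{|\eta|^2}\Big)|\widehat\fhi_\eta|^2,
\]
where $0/0$ is read as $0$. Summing over $l$, we obtain
\begin{equation}\label{sh:1}
 \sum_\eta g(\eta/q)|\widehat\fhi_\eta|^2\le\frac{q^2}k\|\nabla\fhi\|^2,
 \qquad g(\zeta):=1-\sum_{l=1}^d\frac{\zeta_l^2}{|\zeta+\mathbf e_{l+1}|^2}.
\end{equation}
Each fraction in $g$ is at most $1$, because $\zeta_l$ is a component of $\zeta+\mathbf e_{l+1}$. This is the role of incompressibility, and it gives $|g|\le d$. Furthermore,
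\[
 |g(\zeta)-1|\le4|\zeta|^2\ \text{ for } |\zeta|\le\tfrac12,\qquad
 |g(\zeta)|\le c|\zeta|^{-1}\ \text{ for } |\zeta|\ge2 .
\]
Hence $g(\zeta)\ge\one_{\{|\zeta|\le1\}}-c\min\{|\zeta|,|\zeta|^{-1}\}$, and \eqref{sh:1} gives
\[
 \sum_{|\eta|\le q}|\widehat\fhi_\eta|^2\le\frac{q^2}k\|\nabla\fhi\|^2
 +c\sum_\eta\min\Big\{\frac{|\eta|}q,\frac q{|\eta|}\Big\}|\widehat\fhi_\eta|^2 .
\]
We average this inequality over $q=q_0,2q_0,\dots,2^{n-1}q_0$. For each $\eta$ the $n$ minima add up to at most $4$. Since $\sum_\eta|\widehat\fhi_\eta|^2\le c$ by \eqref{stat:b}, we get \eqref{shear}.
\end{proof}

\noindent{\bf The exponent $1/3$.}~~
Let $\fhi$ be stable, and fix $b\in(|m|,1)$ depending only on $m$. We claim that
\begin{equation}\label{claim}
 X:=k^{-1/3}\big(\|\nabla\fhi\|^2+\av{\one_{\{|\fhi|<b\}}}\big)\ge\kappa .
\end{equation}
Let $v:=h_b(\fhi)$, with Fourier coefficients $\widehat v_\eta$. The product $v(\fhi-m)$ is at least $b-|m|$ where $|\fhi|\ge b$, and at least $-2$ elsewhere. So
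\begin{equation}\label{th:1}
 b-|m|-3X\le\av{v(\fhi-m)}\le\sum_\eta|\widehat v_\eta|\,|\widehat\fhi_\eta| .
\end{equation}

We split the sum at $|\eta|=k^{1/3}$. If $2\pi/L>k^{1/3}$, there are no low frequencies. Otherwise, Lemma~\ref{lem:shear} applies with some $q_0\in[k^{1/3},2k^{1/3}]$. In either case,
\[
 \sum_{|\eta|\le k^{1/3}}|\widehat\fhi_\eta|^2\le4^{n+1}X+\frac cn .
\]
For the high frequencies, we average \eqref{transl} over $y$ with respect to the centered Gaussian measure with variance $k^{-2/3}$ in each coordinate. By Parseval's identity and $\av{|\nabla v|}\le ck^{1/3}X$,
\[
 \sum_{|\eta|>k^{1/3}}|\widehat v_\eta|^2
 \le c\sum_\eta\Big(1-\exp\big(-\tfrac12k^{-2/3}|\eta|^2\big)\Big)|\widehat v_\eta|^2\le cX .
\]
As $\|v\|\le1$ and $\|\fhi-m\|\le c$, relation \eqref{th:1} becomes
\[
 b-|m|\le3X+\Big(4^{n+1}X+\frac cn\Big)^{1/2}+cX^{1/2}.
\]
Fixing $n$ large, depending only on $m$ and $d$, we obtain \eqref{claim}.

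Next, testing \eqref{CH2} by $-\Delta\fhi$ gives
\[
 \av{\psi''(\fhi)|\nabla\fhi|^2}\le\|\nabla\mu\|\,\|\nabla\fhi\| .
\]
Since $a>3/4$, we have $\psi''(r)\ge\frac12-\frac32\one_{\{|r|<a\}}$. By \eqref{stat:b} it follows that $\|\nabla\fhi\|^2\le c(\calJ+k)$. Then \eqref{claim} with $b=a$ yields $\calJ\ge\kappa k^{1/3}-ck$. This proves \eqref{third}, because $k_0$ is small and $\calJ\le c\,\calE$.

\smallskip
\noindent{\bf The gradient bound.}~~
Let $|m|<1/\sqrt3$ and $L\ge k^{-1/3}$, and choose $b\in(|m|,1/\sqrt3)$. Take a smooth function $\chi$, compactly supported in $(-1/\sqrt3,1/\sqrt3)$, with $\chi=1$ on $[-b,b]$. There is $\gamma>0$ such that $\psi''\le-2\gamma$ on its support. Since $L$ is large, we can pick $\xi\in(2\pi/L)\ZZ^d$ with $\gamma/4\le|\xi|^2\le\gamma$. The function $u:=\chi(\fhi)\exp(\mathrm i\xi\cdot x)$ then satisfies
\[
 \|\nabla u\|^2+\av{\psi''(\fhi)|u|^2}\le c\|\nabla\fhi\|^2-\gamma\|u\|^2 .
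\]
Let $u_0$ be the projection of $u$ on the frequencies of modulus at most $|\xi|/2$, the zero frequency included. It involves only frequencies of $\chi(\fhi)$ of modulus at least $|\xi|/2$. Consequently,
\[
 \|u_0\|+\|\nabla u_0\|\le c\|\nabla\fhi\| .
\]
Moreover, $u-u_0$ has zero mean and $\|u-u_0\|_*\le c\|u\|$. As $\psi''(\fhi)$ is bounded by \eqref{stat:b}, stability gives
\[
 0\le\calQ(u-u_0)\le-(\gamma-ck)\|u\|^2+c\|u\|\,\|\nabla\fhi\|+c\|\nabla\fhi\|^2 .
\]
Hence $\av{\one_{\{|\fhi|<b\}}}\le\|u\|^2\le c\|\nabla\fhi\|^2$. Together with \eqref{claim}, this completes the proof of (a).

\smallskip
\noindent{\bf Generic solutions.}~~
Part (b) follows the usual pattern for analytic gradient flows. In this paragraph the constants may depend on $k$, $L$ and the solutions involved.

First, every solution in $V_m$ converges. Indeed, $\calF$ is a continuous polynomial on $V_m$, and its Hessian is a compact perturbation of $-\Delta:V_0\to V_0'$. The \L ojasiewicz-Simon inequality \cite{Chi} therefore holds: for each critical point $\fhi_*$ there is $\vartheta\in(0,1/2]$ such that
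\[
 |\calF(v)-\calF(\fhi_*)|^{1-\vartheta}\le c\|\calF'(v)\|_{V_0'}
\]
for $v\in V_m$ near $\fhi_*$. Along a solution, $-\ddt\calF=\|\fhi_t\|_*^2$ and $\|\calF'(\fhi)\|_{V_0'}\le c\|\fhi_t\|_*$. The orbit is bounded in $V$, and hence in $H^2(\Omega)$ for $t\ge1$ by parabolic smoothing \cite{Te}. As in \cite{RH}, it has finite length in $V_0'$. It thus converges in $V\cap C^0(\Omega)$ to a stationary solution.

Now let $\fhi_*$ be a stationary solution that is not stable. Its form $\calQ$ defines a self-adjoint operator in $V_0'$ with compact resolvent. We write $z=z_-+z_+$ for the decomposition along the negative and the nonnegative spectrum. Let $-2\lambda$ be the largest negative eigenvalue, and set
\[
 \Gamma(z):=\|z_-\|_*^2-\|z_+\|_*^2 .
\]
Consider two solutions in $V_m$ that stay within distance $r\le1$ of $\fhi_*$ in $C^0(\Omega)$ for $t\ge n$. Their difference $z$ solves the equation linearized at $\fhi_*$, with an extra term $\Delta(fz)$, where $|f|\le cr$. Testing by $z_--z_+$ in $V_0'$, we obtain
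\[
 \frac12\ddt\Gamma(z)-\lambda\Gamma(z)
 \ge\lambda\|z\|_*^2+\calQ(z_+)-cr\big(\|z_-\|^2+\|z_+\|^2\big).
\]
We have $\|z_-\|\le c\|z_-\|_*$ and $\|z_+\|^2\le c(\calQ(z_+)+\|z_+\|_*^2)$. So the right-hand side is nonnegative if $r=r(\fhi_*)$ is small. Since $\Gamma(z)$ remains bounded, we conclude that $\Gamma(z(n))\le0$.

Let $A(\fhi_*,n)$ be the closed set of data in $V_m$ whose solutions stay in the above closed ball for $t\ge n$. Suppose that it has an interior point, with solution $\fhi$. Taking difference quotients, we find $\Gamma(z(n))\le0$ for every solution of
\begin{equation}\label{lin}
 z_t+\Delta^2z=\Delta(\psi''(\fhi)z)-kz,\qquad z(0)\in V_0 .
\end{equation}
However, the values $z(n)$ are dense in $V_0'$. To see this, note that the adjoint of \eqref{lin} in $V_0'$ has the same form after reversing time. By the Agmon and Sobolev inequalities, the right-hand side satisfies
\[
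 \|\Delta(\psi''(\fhi)z)-kz\|_*\le c\big(1+\|\fhi\|_V\|\fhi\|_{H^2(\Omega)}\big)\|\nabla z\|,
\]
and the factor in parentheses lies in $L^2(0,n)$. Backward uniqueness holds for inequalities $|z'+Az|\le\nu(t)|A^{1/2}z|$, with $A$ positive and self-adjoint in a Hilbert space and $\nu\in L^2$ (see \cite{BT} or \cite[Ch.~III, Sec.~6]{Te}). Hence the adjoint evolution is injective, which gives the density. As $\Gamma$ is continuous and takes positive values, this is a contradiction.

Thus each $A(\fhi_*,n)$ is nowhere dense. By separability, countably many of the open balls of radius $r(\fhi_*)$ cover the stationary solutions that are not stable. Any datum whose solution converges to one of these belongs to one of the corresponding sets $A(\fhi_*,n)$, $n\in\mathbb N$. This proves (b). \qed

\subsection{Proof of Proposition~\ref{prop:opt}: Lamellar solutions}

For (a), we work on the interval $(0,\ell)$. Let $\Theta(x):=\tanh(x/\sqrt2)$, so that $\Theta''=\psi'(\Theta)$, and let $\mathcal Hu:=-u''+\psi''(\Theta)u$. We first show that, for $\ell\ge2$, the problem
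\[
 \mathcal Hu=f,\qquad u(0)=0,\qquad u'(\ell)=\alpha
\]
has a unique solution, and that
\begin{equation}\label{lam:1}
 \|u\|_{C^1([0,\ell])}\le c\big(\|f\|_{L^\infty(0,\ell)}+|\alpha|\big)
\end{equation}
with $c$ independent of $\ell$. Subtracting a corrector supported in $[\ell-1,\ell]$, we may assume that $\alpha=0$.

A computation gives $\mathcal H\Theta=2\Theta^3$ and $\mathcal H(\Theta^2)=\mathcal H1=3\Theta^2-1$. Hence $P:=\Theta-\frac12\Theta^2+\frac18$ satisfies
\[
 \frac18\le P\le\frac58,\qquad P'>0,\qquad \mathcal HP=2\Theta^3+\frac38(1-3\Theta^2)\ge\frac14 .
\]
Suppose that $\lambda:=\max(u/P)$ is positive. The boundary conditions force the nonnegative function $\lambda P-u$ to vanish at an interior point. There $\mathcal H(\lambda P-u)\le0$, so that $\lambda\le4\|f\|_{L^\infty}$. The same argument applies to $-u$. This gives uniqueness, hence existence by the Fredholm alternative, and a bound on $u$. The equation then bounds $u''$, and \eqref{lam:1} follows by interpolation.

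Given $u\in C^0([0,\ell])$, let $\mu[u]$ solve
\[
 -\mu''=kS(\Theta+u),\qquad \mu(0)=\mu'(\ell)=0 .
\]
On the unit ball of $C^0([0,\ell])$, the map $u\mapsto\mu[u]$ is bounded by $ck\ell^2$ and has Lipschitz constant at most $ck\ell^2$. If $\theta_0$ is small and $\ell_0$ is large, \eqref{lam:1} and the contraction principle provide a solution of
\[
 \mathcal Hu=\mu[u]-3\Theta u^2-u^3,\qquad u(0)=0,\qquad u'(\ell)=-\Theta'(\ell),
\]
such that
\begin{equation}\label{lam:2}
 \|u\|_{C^1([0,\ell])}\le c\big(k\ell^2+\exp(-\ell)\big)\le\frac{1-a}2 .
\end{equation}
Then $\fhi:=\Theta+u$ and $\mu[u]$ solve the stationary system on $(0,\ell)$. Both vanish at $0$, and both have zero derivative at $\ell$. Since $S$ and $\psi'$ are odd, odd reflection at $0$ and even reflection at $\ell$ extend them to a stationary solution of period $4\ell$.

By \eqref{lam:2}, $j(\fhi)$ is bounded and is supported within a fixed distance of $2\ell\ZZ$. In addition,
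\[
 e(\fhi)\le c\big(\exp(-x)+u^2+|u'|^2\big)\qquad\text{on } (0,\ell).
\]
The bounds on $\calJ$ and $\calE$ follow.

For (b), choose $\ell\in[\frac12k^{-1/3},k^{-1/3}]$ such that $L/\ell$ is an integer. Let $v(x_1)$ be $\ell$-periodic with mean $m$, and equal to $\pm1$ except for two linear transitions of unit width in each period. Such a function exists because $k_0$ is small. It satisfies
\[
 \calF(v)\le c(\ell^{-1}+k\ell^2)<c_2k^{1/3}
\]
for some constant $c_2$. The set $\{\calF<c_2k^{1/3}\}\subset V_m$ is therefore nonempty, open and positively invariant. It contains the global minimizers of $\calF$, which are stable. Since $\calE\le\calF$, the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{AFM} E.~Acerbi, N.~Fusco, M.~Morini,
{\sl Minimality via second variation for a nonlocal isoperimetric problem},
Comm.\ Math.\ Phys., {\bf 322} (2013), 515--557.

\bibitem{ACO} G.~Alberti, R.~Choksi, F.~Otto,
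{\sl Uniform energy distribution for an isoperimetric problem with long-range interactions},
J.~Amer.\ Math.\ Soc., {\bf 22} (2009), 569--605.

\bibitem{BT} C.~Bardos, L.~Tartar,
{\sl Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines},
Arch.\ Rational Mech.\ Anal., {\bf 50} (1973), 10--25.

\bibitem{Chi} R.~Chill,
{\sl On the \L ojasiewicz-Simon gradient inequality},
J.~Funct.\ Anal., {\bf 201} (2003), 572--601.

\bibitem{Ch} R.~Choksi,
{\sl Scaling laws in microphase separation of diblock copolymers},
J.~Nonlinear Sci., {\bf 11} (2001), 223--236.

\bibitem{CS} R.~Choksi, P.~Sternberg,
{\sl On the first and second variations of a nonlocal isoperimetric problem},
J.~Reine Angew.\ Math., {\bf 611} (2007), 75--108.

\bibitem{CEF} J.J.~Christensen, K.~Elder, H.C.~Fogedby,
{\sl Phase segregation dynamics of a chemically reactive binary mixture},
Phys.\ Rev.~E, {\bf 54} (1996), R2212--R2215.

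\bibitem{GLNS1} H.~Garcke, K.F.~Lam, R.~N\"urnberg, A.~Signori,
{\sl On a Cahn-Hilliard equation for the growth and division of chemically active droplets modeling protocells},
arXiv preprint (2025).

\bibitem{GLNS2} H.~Garcke, K.F.~Lam, R.~N\"urnberg, A.~Signori,
{\sl One-phase models for chemically active droplets},
arXiv:2611.35614 (2026).

\bibitem{GLS} H.~Garcke, K.F.~Lam, V.~Styles,
{\sl Cahn-Hilliard inpainting with the double obstacle potential},
SIAM J.~Imaging Sci., {\bf 11} (2018), 2064--2089.

\bibitem{GDM} S.C.~Glotzer, E.A.~Di Marzio, M.~Muthukumar,
{\sl Reaction-controlled morphology of phase-separating mixtures},
Phys.\ Rev.\ Lett., {\bf 74} (1995), 2034--2037.

\bibitem{KO} R.V.~Kohn, F.~Otto,
{\sl Upper bounds on coarsening rates},
Comm.\ Math.\ Phys., {\bf 229} (2002), 375--395.

\bibitem{MRS} A.~Miranville, E.~Rocca, G.~Schimperna,
{\sl On the long time behavior of a tumor growth model},
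J.~Differential Equations, {\bf 267} (2019), 2616--2642; arXiv:1810.12239.

\bibitem{Mu} S.~M\"uller,
{\sl Singular perturbations as a selection criterion for periodic minimizing sequences},
Calc.\ Var.\ Partial Differential Equations, {\bf 1} (1993), 169--204.

\bibitem{Mur} C.B.~Muratov,
{\sl Theory of domain patterns in systems with long-range interactions of Coulomb type},
Phys.\ Rev.~E, {\bf 66} (2002), 066108.

\bibitem{OK} T.~Ohta, K.~Kawasaki,
{\sl Equilibrium morphology of block copolymer melts},
Macromolecules, {\bf 19} (1986), 2621--2632.

\bibitem{OB} Y.~Oono, M.~Bahiana,
{\sl $2/3$-power law for copolymer lamellar thickness implies a $1/3$-power law for spinodal decomposition},
Phys.\ Rev.\ Lett., {\bf 61} (1988), 1109--1111.

\bibitem{PZ} J.~Pennant, S.~Zelik,
{\sl Global well-posedness in uniformly local spaces for the Cahn-Hilliard equation in $\RR^3$},
Commun.\ Pure Appl.\ Anal., {\bf 12} (2013), 461--480.

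\bibitem{RW} X.~Ren, J.~Wei,
{\sl On the spectra of three-dimensional lamellar solutions of the diblock copolymer problem},
SIAM J.~Math.\ Anal., {\bf 35} (2003), 1--32.

\bibitem{RH} P.~Rybka, K.-H.~Hoffmann,
{\sl Convergence of solutions to Cahn-Hilliard equation},
Comm.\ Partial Differential Equations, {\bf 24} (1999), 1055--1077.

\bibitem{Te} R.~Temam,
Infinite-Dimensional Dynamical Systems in Mechanics and Physics, 2nd ed.,
Springer, New York, 1997.

\bibitem{WZJL} C.A.~Weber, D.~Zwicker, F.~J\"ulicher, C.F.~Lee,
{\sl Physics of active emulsions},
Rep.\ Prog.\ Phys., {\bf 82} (2019), 064601.

\bibitem{ZHJ} D.~Zwicker, A.A.~Hyman, F.~J\"ulicher,
{\sl Suppression of Ostwald ripening in active emulsions},
Phys.\ Rev.~E, {\bf 92} (2015), 012317.

\bibitem{ZSWHJ} D.~Zwicker, R.~Seyboldt, C.A.~Weber, A.A.~Hyman, F.~J\"ulicher,
{\sl Growth and division of active droplets provides a model for protocells},
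Nature Phys., {\bf 13} (2017), 408--413.

\end{thebibliography}
\end{document}
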